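\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\sech}{sech}

\title{The Complexity of Constructing Polar Codes\\ from the Partial Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To construct a polar code of block length $N$, one has to find the synthetic channels whose Bhattacharyya parameter lies below a threshold. Mondelli, Hassani, and Urbanke showed that, thanks to the universal partial order, $O(N\log\log N/\log^{3/2}N)$ of these parameters suffice.

We determine the number of parameters that are needed up to a constant factor, for every binary memoryless symmetric channel and every fixed threshold. It is of the order of the number of unpolarized synthetic channels, and hence between $\Omega(N^{0.72})$ and $O(N^{0.788})$. The upper bound is attained by a single algorithm that returns the exact information set, and it holds uniformly over all thresholds and all rates. In particular, the barrier $N/\log^{3/2}N$ given by the largest antichain does not apply to actual channels.

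The proof has two ingredients. The first is an anti-concentration bound for the Bhattacharyya parameters that holds at every scale. The second is a strict form of the partial order: distinct comparable synthetic channels are separated by a relative gap that does not depend on $N$.
\end{abstract}

\begin{IEEEkeywords}
Polar codes; construction problem; partial order; scaling exponent; anti-concentration.
\end{IEEEkeywords}

\section{Introduction}

Ar{\i}kan's polar codes \cite{Ari09} achieve the capacity of a binary memoryless symmetric (BMS) channel $W$ by turning $N=2^n$ copies of it into $N$ synthetic channels and sending information over the best ones. Almost all the synthetic channels are nearly perfect or nearly useless. The fraction of the others decays as a power $N^{-1/\mu}$, where the scaling exponent $\mu$ lies between $3.579$ and $4.714$ \cite{HAU14,MHU16}; see \cite{WLVG} for the later estimate $4.63$.

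Constructing the code means finding the best synthetic channels. Their reliability can be computed by density evolution \cite{MoT09} or approximated by quantization \cite{TV13,PHTT}. Part of this work can be skipped, because some pairs of synthetic channels are ordered in the same way for every $W$ \cite{MoT09,Sc16,BDOT16}. Mondelli, Hassani, and Urbanke \cite{MHU19} showed that the largest antichain of this partial order has size $M(n)\sim\sqrt{6/\pi}\,N/n^{3/2}$. From a partition into chains, they deduced that $M(n)\log(2N/M(n))$ evaluations suffice, and they gave $M(n)$ as a lower bound.

Further orders have been found since then \cite{WS19,WD23,Yao24}, but to our knowledge none has been shown to save a power of $N$. The closest result of that kind concerns decoding. For the threshold $p_{\rm e}/N$, with $p_{\rm e}$ fixed, Mondelli, Hashemi, Cioffi, and Goldsmith \cite{MHCG} showed that $O(N^{1-1/\mu})$ nodes of the polarization tree remain after pruning the subtrees that are entirely frozen or entirely unfrozen. Here $\mu$ is an upper bound on the scaling exponent. This also bounds the number of evaluations for that threshold. It gives no lower bound, and it does not cover thresholds such as $2^{-\sqrt N}$, which arise at fixed rates below capacity \cite{ArT09}.

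In this paper, we show that the complexity of the construction problem is governed by the number of unpolarized channels. We prove an upper bound for all thresholds and rates, which gives $O(N^{0.788})$ evaluations with an absolute constant. We also prove a lower bound that matches it up to a constant factor, for each channel and each fixed threshold.

Section \ref{sec:prel} fixes the notation and the model. Section \ref{sec:main} states the results, Section \ref{sec:proof} gives the algorithm and the proof of the main theorem, and Section \ref{sec:concl} concludes. The two main ingredients are proved in the Appendix.

\section{Preliminaries}\label{sec:prel}

We write $\log$ for the logarithm to base $2$. The letter $C$ denotes absolute constants, and $c_W,C_W$ denote positive constants that depend only on $W$. Their values may change from line to line.

\subsection{Reliability Measures and Degradation}

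A BMS channel $V$ is equivalent to a binary symmetric channel (BSC) whose crossover probability $p$ is random and known to the receiver \cite[Ch.~4]{RiU08}. We use the random variables
\[
t=(1-2p)^2=\tanh^2\ell,\qquad z=\sqrt{1-t}=\sech\ell,\qquad \rho=\frac{t}{1-t}=\sinh^2\ell,
\]
where $\ell$ is given a uniformly random sign. The Bhattacharyya parameter is $Z(V)=\EE z$, and $I(V)$ is the capacity. We also set $T(V)=\EE t$ and $E(V)=1-T(V)$, the latter being the minimum mean square error. These quantities satisfy the standard inequalities
\begin{equation}\label{eq:basic}
Z^2\le E\le Z,\qquad T/2\le 1-Z\le T,\qquad Z^2\le 1-I\le Z.
\end{equation}
Throughout, we exclude the two trivial channels, so that $0<Z<1$.

Write $A\preceq B$ if the channel $A$ is degraded with respect to $B$. In that case $\EE_A t^k\le \EE_B t^k$ for all integers $k\ge1$ \cite[Thm.~4.76]{RiU08}. The power series $1-\sqrt{1-t}=t/2+\cdots$ has nonnegative coefficients, so
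\begin{equation}\label{eq:degr}
A\preceq B\quad\Longrightarrow\quad Z(A)-Z(B)\ge \tfrac12\bigl(E(A)-E(B)\bigr)\ge0 .
\end{equation}

\subsection{Synthetic Channels}

One step of polarization combines two independent copies of $V$ into channels $V^0\preceq V\preceq V^1$ with $I(V^0)+I(V^1)=2I(V)$. The channel $V^0$ has $t=t_1t_2$, that is,
\[
\rho=\rho_1\boxplus\rho_2:=\frac{\rho_1\rho_2}{1+\rho_1+\rho_2}.
\]
The channel $V^1$ consists of two independent observations of the input. It has $|\ell|=|\ell_1\pm\ell_2|$ with probability $(1\pm\tanh\ell_1\tanh\ell_2)/2$, whence $T(V^1)=\EE[(t_1+t_2-2t_1t_2)/(1-t_1t_2)]$. With $Z=Z(V)$ and $T=T(V)$, we have
\begin{equation}\label{eq:rec}
\begin{aligned}
Z(V^1)&=Z^2, &\qquad Z&\le Z(V^0)\le 2Z-Z^2,\\
T(V^0)&=T^2, & \max(T,\,2T-2T^2)&\le T(V^1)\le 2T-T^2 .
\end{aligned}
\end{equation}
For a binary word $x=x_1\cdots x_k$, let $W^x=((W^{x_1})^{x_2}\cdots)^{x_k}$, $Z_x=Z(W^x)$, and $T_x=T(W^x)$. The synthetic channels at block length $N=2^n$ are the $W^x$ with $x\in\{0,1\}^n$. The \emph{weight} of a word is its number of ones, and $1^w$ denotes a run of $w$ ones. We set
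\[
\theta_x=\log\frac{1-Z_x}{Z_x},\qquad \Gamma(\gamma)=\log\frac1{\gamma(1-\gamma)}\ge 2 .
\]
By \eqref{eq:rec}, one step at most doubles $\Gamma(Z)$. Thus, for every word $v$ of length $m$,
\begin{equation}\label{eq:Gamma}
|\theta_x|\le\Gamma(Z_x)\le|\theta_x|+2,\qquad \Gamma(Z_{xv})\le 2^m\,\Gamma(Z_x).
\end{equation}

\subsection{Partial Order}

For $x,y\in\{0,1\}^n$, write $x\preceq y$ if $x_1+\dots+x_i\le y_1+\dots+y_i$ for all $i$, and $x\prec y$ if moreover $x\ne y$. An \emph{elementary move} either replaces two adjacent bits $01$ by $10$ (a \emph{swap}) or replaces a final $0$ by $1$.

\begin{lemma}[First Move]\label{lem:move}
If $x\prec y$, then an elementary move takes $x$ to some $x'\preceq y$. If $x$ and $y$ differ within their first $k$ bits and $x_{k+1}=1$, the move can be taken to be a swap within the first $k+1$ bits.
\end{lemma}
\begin{proof}
At the first position where the words differ, $x$ has a $0$. Let $i$ be the last position of this run of zeros of $x$. The $i$-th partial sum of $y$ is strictly larger than that of $x$. Swap the bits $i$ and $i+1$ if $i<n$, and change the final bit if $i=n$. This adds one to the $i$-th partial sum and leaves the others unchanged. Under the extra hypothesis, $i\le k$.
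\end{proof}

Hence $\preceq$ is the order generated by the addition and left-swap operators of \cite{MHU19}.

\begin{proposition}[Partial Order \cite{MoT09,Sc16,BDOT16}]\label{prop:order}
For every BMS channel $W$, $x\preceq y$ implies $W^x\preceq W^y$. Moreover, $A\preceq B$ implies $A^0\preceq B^0$ and $A^1\preceq B^1$.
\end{proposition}

\subsection{Construction Problem}

\begin{definition}[Construction Problem \cite{MHU19}]
Given $\gamma\in(0,1)$, call $x\in\{0,1\}^n$ \emph{good} if $Z_x<\gamma$ and \emph{bad} otherwise. The \emph{fixed performance (FP) problem} asks for the set of good words. Given $R\in(0,1)$, the \emph{fixed rate (FR) problem} asks for $\lfloor NR\rfloor$ words with the smallest values of $Z_x$.
\end{definition}

As in \cite{MHU19}, the cost of an algorithm is the number of words $x\in\{0,1\}^n$ for which it evaluates $Z_x$. These words can be chosen adaptively. An algorithm for the FP problem is \emph{order-based} if the partial order justifies its answer: when it stops, every good word is above or equal to an evaluated good word, and every bad word is below or equal to an evaluated bad word.

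\section{Statement of the Main Result}\label{sec:main}

We measure the number of unpolarized synthetic channels by
\[
U_n(W)=\sum_{x\in\{0,1\}^n} I(W^x)\bigl(1-I(W^x)\bigr),
\]
and we write $U_n$ when the channel is clear.

\begin{theorem}[Complexity of the Construction Problem]\label{th:main}
Let $W$ be a BMS channel, $N=2^n$, and $\gamma\in(0,1)$.
\begin{itemize}
\item \emph{Upper bound:} an order-based algorithm that has no prior knowledge of $W$ solves the FP problem with at most
\[
C\left(\frac{U_n(W)}{\Gamma(\gamma)^{1/60}}+N^{0.7}\right)
\]
evaluations. A variant solves the FR problem, for any rate, with at most $C(U_n(W)+N^{0.7})$ evaluations.
\item \emph{Lower bound:} every order-based algorithm for the FP problem, even one designed for the given $W$ and $\gamma$, makes at least
\[
c_W\,\frac{U_n(W)}{\Gamma(\gamma)^{2}}
\]
evaluations.
\end{itemize}
\end{theorem}

The growth of $U_n$ is known from the work on the scaling exponent.

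\begin{proposition}[Growth of $U_n$ \cite{HAU14,MHU16}]\label{prop:growth}
For every BMS channel $V$ and every $n\ge0$,
\[
C^{-1}\,I(V)(1-I(V))\,2^{0.72n}\le U_n(V)\le C\,2^{0.788n}.
\]
For the binary erasure channel (BEC), $0.788$ can be replaced by $0.726$.
\end{proposition}

The first inequality is the universal lower bound on $\EE[H_n(1-H_n)]=2^{-n}U_n$ in \cite[Sec.~IV]{HAU14}, whose rate of decay is $1/3.579<0.28$. The second follows from \eqref{eq:basic} and the bound $\EE[(Z_n(1-Z_n))^{1/2}]\le C2^{-n/\mu}$ of \cite[Sec.~III]{MHU16}, where $\mu=4.714$ in general and $\mu=3.639$ for the BEC. Applying the first inequality to each $W^u$ with $u\in\{0,1\}^{n-m}$, we obtain
\begin{equation}\label{eq:growth}
U_{n-m}\le C\,2^{-0.72m}\,U_n,\qquad 0\le m\le n .
\end{equation}

Since $N^{0.7}\le C_WU_n$, Theorem \ref{th:main} has the following consequence.

\begin{corollary}[Order of the Complexity]\label{cor:main}
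For every fixed $W$ and $\gamma$, the optimal cost of an order-based algorithm is $\Theta(U_n(W))$, and in particular it is $\Omega(N^{0.72})$. The same holds for the worst threshold at each block length. Uniformly over all channels, thresholds, and rates, $CN^{0.788}$ evaluations suffice. For the BEC, $CN^{0.726}$ evaluations suffice.
\end{corollary}

For large $n$ this is smaller than $M(n)$. Hence the lower bound of \cite[Thm.~1]{MHU19} cannot hold as a statement about BMS channels. The antichain argument given there shows that $M(n)$ evaluations are needed when the good words can form an arbitrary upward closed set. By Corollary \ref{cor:main}, a set that comes from a BMS channel has at most $CN^{0.788}$ minimal elements.

Our lower bound rests on the following strengthening of Proposition \ref{prop:order}.

\begin{theorem}[Strict Partial Order]\label{th:strict}
For every BMS channel $W$, there is $c_W>0$ such that, for all $n$ and all $x\prec y$ in $\{0,1\}^n$,
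\[
Z_x-Z_y\ge c_W\,Z_x(1-Z_x).
\]
\end{theorem}

Theorem \ref{th:strict} is proved in Appendix \ref{app:strict}.

\section{Proof and Discussion}\label{sec:proof}

The reliability of a synthetic channel is roughly determined by a prefix of its index and by the weight of the remaining bits \cite{ArT09,HMTU}. This suggests the following grouping.

\begin{definition}[Cell]
Let $u\in\{0,1\}^{n-m}$ and $0\le w\le m$. The \emph{cell} $(u,w)$ is the set of words $uv\in\{0,1\}^n$ such that $v$ has weight $w$. Its largest element $u1^w0^{m-w}$ is its \emph{top}, and its smallest element $u0^{m-w}1^w$ is its \emph{bottom}. The cell is \emph{$\gamma$-active} if $Z_{\rm top}\le\gamma\le Z_{\rm bottom}$.
\end{definition}

A cell with more than one element \emph{splits} into the cells $(u0,w)$ and $(u1,w-1)$.

\begin{example}[Cell]
For $n=4$, the cell $(1,1)$ is $\{1001,1010,1100\}$, with top $1100$ and bottom $1001$. It splits into $\{1001,1010\}$ and $\{1100\}$.
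\end{example}

The algorithm maintains a partition of $\{0,1\}^n$ into cells, and it evaluates the top and the bottom of every cell that it creates. It starts from the $n+1$ cells with empty prefix. It splits $\gamma$-active cells until all the remaining ones are singletons.

To bound its cost we use the next lemma, proved in Appendix \ref{app:window}.

\begin{lemma}[Anti-Concentration]\label{lem:window}
For every BMS channel $W$, every $k\ge0$, and every $s\in\mathbb R$,
\[
\#\bigl\{u\in\{0,1\}^k:\theta_u\in[s,s+1]\bigr\}\le C\left(\frac{U_k}{(1+|s|)^{1/60}}+2^{0.7k}\right).
\]
\end{lemma}

We also need to compare $E$ with $Z$. Let $\nu_V$ be the law of $\ell$ reweighted by the density $z/Z(V)$. It is a symmetric probability measure on $\mathbb R$. Denote its variance by $\sigma^2(V)$. The following lemma is proved in Appendix \ref{app:tilt}.

\begin{lemma}[Tilted Law]\label{lem:tilt}
Let $Z=Z(V)$ and $\sigma=\sigma(V)$. Then:
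\begin{enumerate}
\item[(a)] $\nu_{V^1}=\nu_V*\nu_V$, and so $\sigma^2(V^1)=2\sigma^2$;
\item[(b)] $\sigma(V^0)\le\sigma$;
\item[(c)] $\sigma\le 1+\ln(2/Z)$ and $E(V)\ge Ze^{-\sigma}$;
\item[(d)] $Z(V^0)/Z\ge 2-4\sigma^2/\ln^2(1/Z)-\sqrt Z$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}, upper bound]
A cell that is not $\gamma$-active has either a bad top or a good bottom. Hence the algorithm is correct and order-based. Its cost is at most $2(n+1)$ plus four times the number of $\gamma$-active cells.

Fix $m$ and $w$, put $a=m-w$, and let $(u,w)$ be $\gamma$-active with $u\in\{0,1\}^{n-m}$. Applying \eqref{eq:basic} and \eqref{eq:rec} to its top and bottom gives
\[
Z_u^{2^w}\le\gamma\le(2^aZ_u)^{2^w},\qquad \tfrac12T_u^{2^a}\le1-\gamma\le(2^wT_u)^{2^a}.
\]
Thus $\log(1/Z_u)$ lies in an interval of length $a$, and $\log(1/T_u)$ lies in an interval of length $w+1$. Both intervals depend only on $m$, $w$, and $\gamma$. By \eqref{eq:basic},
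\begin{equation}\label{eq:theta}
|\theta_u-\log(1/Z_u)|\le1\ \text{ if }Z_u\le\tfrac12,\qquad
|\theta_u+\log(1/T_u)|\le1\ \text{ if }Z_u\ge\tfrac12 .
\end{equation}
So $m+5$ intervals $[s,s+1]$ cover all the possible values of $\theta_u$.

Furthermore, $\Gamma$ is convex and $\gamma$ lies between the values of $Z$ at two extensions of $u$. Hence \eqref{eq:Gamma} gives $\Gamma(\gamma)\le2^m(|\theta_u|+2)$, and only the intervals with $3(1+|s|)\ge2^{-m}\Gamma(\gamma)$ matter. By Lemma \ref{lem:window}, the number of $\gamma$-active cells is at most
\[
C\sum_{m=0}^n(m+1)(m+5)\left(\frac{2^{m/60}\,U_{n-m}}{\Gamma(\gamma)^{1/60}}+2^{0.7(n-m)}\right).
\]
By \eqref{eq:growth}, this is at most $C(U_n\Gamma(\gamma)^{-1/60}+N^{0.7})$.

For the FR problem we use a standard device from selection with interval data \cite{Kah91,KT01}. Let $K=\lfloor NR\rfloor\ge1$, and let $\gamma^*$ be the unknown $K$-th smallest value of $Z_x$. Assign to each word the interval $[Z_{\rm top},Z_{\rm bottom}]$ of its current cell. Let $\gamma^-$ and $\gamma^+$ be the $K$-th smallest left endpoint and the $K$-th smallest right endpoint, so that $\gamma^-\le\gamma^*\le\gamma^+$.

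At least $K$ words have left endpoint at most $\gamma^-$, and fewer than $K$ have right endpoint below $\gamma^+$. Hence the interval of some cell contains $[\gamma^-,\gamma^+]$. While $\gamma^-<\gamma^+$, such a cell is not a singleton, and we split it. Once $\gamma^-=\gamma^+$, we know $\gamma^*$ and we continue as in the FP algorithm. At the end we know which words have $Z_x<\gamma^*$ and which have $Z_x=\gamma^*$. Only $\gamma^*$-active cells have been split, so the same bound applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, lower bound]
We show that the algorithm must evaluate an extension of every unpolarized prefix of a suitable length.

\emph{Step 1: there are many unpolarized prefixes.} By \eqref{eq:basic}, a word $u\in\{0,1\}^k$ contributes at most $2Z_u(1-Z_u)\le2^{1-|\theta_u|}$ to $U_k$. By Lemma \ref{lem:window} and Proposition \ref{prop:growth}, each unit interval contains $\theta_u$ for at most $C_WU_k$ words. Hence, for some $s$ that depends only on $W$, the words with $|\theta_u|>s$ contribute at most $U_k/2$. Every other word contributes at most $1/4$. So there is $\tau=\tau(W)>0$ such that, for all $k$, the set
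\[
\mathcal U_k=\{u\in\{0,1\}^k:\tau\le Z_u\le1-\tau\}
\]
has at least $U_k$ elements.

\emph{Step 2: amplifying the gap.} Let $u\in\mathcal U_k$, and let $u'\succ u1$ be any word of length $k+1$. By Theorem \ref{th:strict}, $Z_{u'}\le(1-c_W\tau)Z_{u1}$. Since $Z_{u1}\ge\tau^2$, Lemma \ref{lem:tilt}(a) and (c) give
\[
\varepsilon:=E(W^{u1^{w+1}})\ge Z_{u1}^{2^w}\exp\bigl(-2^{w/2}(1+\ln(2/\tau^2))\bigr),
\qquad\text{whereas}\qquad Z_{u'1^w}\le(1-c_W\tau)^{2^w}Z_{u1}^{2^w}.
\]
We can therefore fix $w$, depending only on $W$, so that $Z_{u'1^w}\le\varepsilon/96$. By \eqref{eq:basic}, $\varepsilon\ge\tau^{2^{w+2}}$. Two consecutive positive integers $a$ satisfy $3\le2^a\varepsilon<12$, and both are at most some integer $a_0=a_0(W)$. For either of them,
\[
T_{u1^{w+1}0^a}=(1-\varepsilon)^{2^a}<\tfrac18,\qquad Z_{u'1^w0^a}<\tfrac18 .
\]
By \eqref{eq:rec}, appending $10$ replaces each of $4T$ and $4Z$ by at most its square. So the word $v=1^w0^a(10)^{j'}$, which does not depend on $u'$, satisfies
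\begin{equation}\label{eq:sep}
1-Z_{u1v}<2^{-2^{j'}},\qquad Z_{u'v}<2^{-2^{j'}} .
\end{equation}

\emph{Step 3: counting evaluations.} Let $j=\lceil\log\Gamma(\gamma)\rceil$ and $k=n-(1+w+a_0+2j)$, so that $2^{n-k}\le C_W\Gamma(\gamma)^2$. If $k<0$, then $U_n\le C_W\Gamma(\gamma)^2$, and the claim holds because at least one evaluation is needed.

Otherwise, for each $u\in\mathcal U_k$, choose $a\equiv a_0\pmod 2$ and $j'=j+(a_0-a)/2$. Then $x=u1v$ has length $n$, and $2^{-2^{j'}}\le\gamma(1-\gamma)$. By \eqref{eq:sep}, $x$ is bad, while $u'v$ is good for every $u'\succ u1$.

The algorithm must evaluate some bad word $y\succeq x$. If $y$ did not begin with $u$, Lemma \ref{lem:move} would give $y\succeq u'v$ for some $u'\succ u1$, and $y$ would be good. Thus the algorithm makes at least $|\mathcal U_k|\ge U_k$ evaluations. Finally, $U_{i+1}\le2U_i$, by the conservation of capacity and the concavity of $I(1-I)$. Hence $U_k\ge2^{k-n}U_n\ge c_WU_n/\Gamma(\gamma)^2$.
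\end{proof}

The algorithm needs no precomputed partition into chains. It returns the information set as a list of cells whose length obeys the same upper bound, so it never has to go through all $N$ indices.

\section{Conclusions}\label{sec:concl}

For every BMS channel and every fixed threshold, constructing a polar code from the partial order takes $\Theta(U_n(W))$ evaluations, and no threshold or rate takes more. Finding the exponent of this complexity is thus the same problem as finding the speed of polarization of $W$. Any better estimate of $U_n$ carries over directly.

We have counted evaluations of the Bhattacharyya parameter, and we have not addressed the cost of a single evaluation. The constants in our proofs are large, so the bounds are of asymptotic interest. Two questions remain open. The first is the exact dependence on $\gamma$ when $\gamma$ tends to $0$ or $1$ with $N$; for $\gamma=1/\mathrm{poly}(N)$, our bounds differ by a factor of at most $O(\log^2N)$. The second is whether deductions beyond Proposition \ref{prop:order}, such as those of \cite{WS19,WD23,Yao24}, can bring the cost below the order of $U_n$.

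\appendices

\section{Tilted Law: Proof of Lemma \ref{lem:tilt}}\label{app:tilt}

(a) This follows from the identity $\frac12(1\pm\tanh\ell_1\tanh\ell_2)\sech(\ell_1\pm\ell_2)=\frac12z_1z_2$.

(b) The variable $z$ of $V^0$ is $F=(z_1^2+z_2^2-z_1^2z_2^2)^{1/2}\ge\max(z_1,z_2)$. Let $\omega(z_1,z_2)=z_1(1-z_2^2/2)/F$, with $\omega(0,0)=0$. Then $\omega$ is nondecreasing in $z_1$, and $F=z_1\omega(z_1,z_2)+z_2\omega(z_2,z_1)$. Write $\ell^2=\psi(z)$, where $\psi$ is decreasing, and let $\bar\omega(z)=\EE\,\omega(z,z_2)$. Chebyshev's association inequality gives
\[
\EE[F\psi(F)]\le2\,\EE[z_1\bar\omega(z_1)\psi(z_1)]=2Z\!\int\!\bar\omega\psi\,d\nu_V\le2Z\sigma^2\!\int\!\bar\omega\,d\nu_V=\sigma^2\,\EE F .
\]

(c) Since $z\le2e^{-|\ell|}$, we have $\int e^{|\ell|}d\nu_V\le2/Z$. The first claim follows from the concavity of $(1+\ln y)^2$ on $[1,\infty)$. For the second, $E(V)=Z\int\sech\ell\,d\nu_V\ge Z\int e^{-|\ell|}d\nu_V\ge Ze^{-\sigma}$.

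(d) We have $Z(V^0)\ge2Z-\EE\min(z_1,z_2)$, and
\[
\EE\min(z_1,z_2)\le\EE[z_1;\,z_1\le\sqrt Z]+Z\,\mathbb P(z_1>\sqrt Z)\le Z\,\nu_V(z\le\sqrt Z)+Z\sqrt Z .
\]
If $z\le\sqrt Z$, then $|\ell|\ge\frac12\ln(1/Z)$. Markov's inequality for $\ell^2$ concludes the proof. \qed

\section{Anti-Concentration: Proof of Lemma \ref{lem:window}}\label{app:window}

We first count the words along which a channel stays polarized. When $Z$ is small, a $1$ doubles $\log(1/Z)$ and a $0$ usually subtracts almost exactly one from it \cite{ArT09}. A parity argument then shows that few words can end at the same value.

\begin{lemma}[Polarized Paths]\label{lem:exc}
There is an absolute constant $\tau_0\in(0,1/6)$ with the following property. For every BMS channel $V$, $m\ge0$, and $s\in\mathbb R$, at most $C2^{0.7m}$ words $v\in\{0,1\}^m$ satisfy both of these conditions: $Z(V^p)\notin[\tau_0,1-\tau_0]$ for every prefix $p$ of $v$, including the empty word and $v$; and the value of $\theta$ for $V^v$ lies in $[s,s+1]$.
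\end{lemma}

\begin{proof}
Let $\varphi=(1+\sqrt5)/2<1.62<2^{0.7}$. Fix an integer $B\ge10$ with $24B(B+1)\varphi^B\le1.62^B$. Then fix $\tau_0\le16^{-B}$ such that $(L/(L-1))^{2B}\le2$ for all $L\ge\log(1/\tau_0)$.

By \eqref{eq:rec}, along a counted word either $Z<\tau_0$ throughout or $Z>1-\tau_0$ throughout. Consider the first case. Put
\[
L(p)=\log\frac1{Z(V^p)},\qquad q(p)=\frac{\sigma^2(V^p)}{\ln^2(1/Z(V^p))}.
\]
By \eqref{eq:theta}, it suffices to prove the bound $C\cdot1.62^m$ for the words of a given weight $w$ with $L(v)$ in a given interval $[r+1,r+2]$.

For a word $p$ of weight $w'$, set $d(p)=L(p)-2^{w'-w}r$. Appending a $1$ doubles $d$, and appending a $0$ decreases $d$ by an amount in $[0,1]$. A counted word has $d(v)\in[1,2]$, so $d>0$ on all its prefixes. Call $p$ \emph{admissible} if $d>0$ and $Z<\tau_0$ on all its prefixes, and define
\[
\Phi(p)=2^{-d(p)/B}\bigl(q(p)+8^{-B}\bigr).
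\]
We claim that, for every admissible $p$,
\begin{equation}\label{eq:block}
\sum_{b\in\{0,1\}^B:\ pb\text{ admissible}}\Phi(pb)\le1.62^B\,\Phi(p).
\end{equation}
For every $b$ in the sum we have $d(pb)\ge d(p)-B$. By Lemma \ref{lem:tilt}(a), (b) and the choice of $\tau_0$, we also have $q(pb')\le2^{1-i}q(p)$ for each prefix $b'$ of $b$ of weight $i$.

If $q(p)\ge4^{-B}$, the sum is therefore at most
\[
2\cdot2^{-d(p)/B}\bigl(2\,(3/2)^Bq(p)+4^{-B}\bigr)\le6\,(3/2)^B\,\Phi(p),
\]
which gives \eqref{eq:block}.

If $q(p)<4^{-B}$, Lemma \ref{lem:tilt}(d) shows that each $0$ of $b$ multiplies $Z$ by at least $2-9\cdot4^{-B}$. It thus decreases $d$ by at least $1-9\cdot4^{-B}$. Define $K(\emptyset)=0$, $K(b0)=K(b)+1$, and $K(b1)=2K(b)$. Since $9B2^B4^{-B}\le1$, a block $b$ of weight $i$ satisfies
\[
0\le d(pb)-\bigl(2^id(p)-K(b)\bigr)\le1 .
\]
Let $g_j$ be the largest number of words of length $j$ that share a value of $K$. A word with odd $K$ ends in $0$. A word of length at least two with even $K$ ends in $1$ or in $00$. Hence $g_j\le g_{j-1}+g_{j-2}$, and $g_0=g_1=1$ gives $g_B\le\varphi^B$. It follows that any unit interval contains $d(pb)$ for at most $3(B+1)\varphi^B$ blocks $b$. The sum in \eqref{eq:block} is then at most
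\[
2\bigl(q(p)+8^{-B}\bigr)\cdot3(B+1)\varphi^B\sum_{j\ge0}2^{-(d(p)-B+j)/B}\le24B(B+1)\varphi^B\,\Phi(p).
\]
This proves \eqref{eq:block}.

By Lemma \ref{lem:tilt}(c), $\Phi(\emptyset)\le5$ if the empty word is admissible. So the sum of $\Phi$ over the admissible words of length $B\lfloor m/B\rfloor$ is at most $5\cdot1.62^m$. The prefix of this length of a counted word has $d\le B+2$, and hence $\Phi\ge8^{-B-1}$. Each such prefix has at most $2^B$ extensions. This gives the bound $C\cdot1.62^m$.

In the case $Z>1-\tau_0$, take $L(p)=\log(1/T(V^p))$ and $q=0$, and exchange the roles of the bits $0$ and $1$. Here $T<2\tau_0$. By \eqref{eq:rec}, one bit doubles $L$, and the other decreases it by an amount in $[1+\log(1-T),1]\subseteq[1-9\cdot4^{-B},1]$. The same argument applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:window}]
Call a word $p$ \emph{central} if $Z_p\in[\tau_0,1-\tau_0]$. By \eqref{eq:basic}, there are at most $CU_j$ central words of length $j$. By Lemma \ref{lem:exc}, at most $C2^{0.7k}$ of the words to be counted have no central prefix.

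Consider those whose longest central prefix has length $k-m$. There are at most $CU_{k-m}2^{0.7m}$ of them. This is clear for $m=0$; for $m\ge1$, fix the prefix and the next bit and apply Lemma \ref{lem:exc}. If such a word $u$ exists, \eqref{eq:Gamma} gives $1+|s|\le2\Gamma(Z_u)\le C2^m$. By \eqref{eq:growth}, the number of counted words with a central prefix is thus at most
\[
C\,U_k\sum_{m\ge0}2^{(0.7-0.72)m}\left(\frac{2^m}{1+|s|}\right)^{1/60}.
\]
The series converges because $1/60<0.02$.
\end{proof}

\section{Strict Partial Order: Proof of Theorem \ref{th:strict}}\label{app:strict}

We show that a swap is worth at least as much as multiplying $\rho$ by a constant, and that this advantage survives all later steps. We then use it to keep the gap in $E$ from closing.

The constant $c_W$ will depend only on a lower bound for $E(W)$. We may therefore assume that $\rho<\infty$: the general case follows by replacing the variable $\rho$ of $W$ by $\min(\rho,r)$ and letting $r\to\infty$.

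\begin{definition}[Scaled Order]
Let $\kappa=201/200$ and $E_\lambda(V)=\EE[1/(1+\lambda\rho)]$ for $\lambda>0$, so that $E_1=E$. Write $A\lhd B$ if $A\preceq B$ and $E_\lambda(B)\le E_{\kappa\lambda}(A)$ for all $\lambda\in(0,1]$.
\end{definition}

Let $P_\lambda(a,b)$ be the value of $E_\lambda$ for two independent observations through BSCs with $\rho=a$ and $\rho=b$. The two resulting values of $\rho$ have sum $2(a+b+2ab)$, product $(a-b)^2$, and expectation $a+b+4ab$. This gives
\begin{equation}\label{eq:P}
\frac1{P_\lambda(a,b)}=1+\lambda(a+b)+\frac{4\lambda(1-\lambda)ab}{1+\lambda(a+b)},\qquad\text{in particular}\quad P_1(a,b)=\frac1{1+a+b}.
\end{equation}

\begin{lemma}[Invariance]\label{lem:inv}
If $A\lhd B$, then $A^0\lhd B^0$ and $A^1\lhd B^1$.
\end{lemma}

\begin{proof}
Let $\tilde A$ be obtained from $A$ by multiplying $\rho$ by $\kappa$. Then $E_\lambda(B)\le E_\lambda(\tilde A)$ for all $\lambda\in(0,1]$. We first check that this comparison is preserved by both transforms. This is a form of the known fact that polarization preserves the less noisy order \cite{SW}.

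Fix $b$ and $\lambda\le1$. As functions of $a$, both $1/(1+\lambda(a\boxplus b))$ and $P_\lambda(a,b)$ are nonnegative combinations of $1$ and of functions $1/(1+\lambda'a)$ with $\lambda'\in(0,1]$. Indeed,
\[
\frac1{1+\lambda(a\boxplus b)}=\frac1{1+\lambda b}+\frac{\lambda b}{1+\lambda b}\cdot\frac1{1+\lambda'a},\qquad\lambda'=\frac{1+\lambda b}{1+b}.
\]
Moreover, by the formula for $P_1$, the quantity $\lambda P_\lambda(a,b)$ is the value of $E$ for three observations with parameters $a$, $b$, and $1/\lambda-1$. Combining the last two first writes it as an average of functions $\lambda'/(1+\lambda'a)$.

Replacing one copy of $B$ at a time by $\tilde A$, we get $E_\lambda(B^i)\le E_\lambda(\tilde A^i)$ for $i=0,1$. Finally, $E_\lambda(\tilde A^i)\le E_{\kappa\lambda}(A^i)$, because $(\kappa a)\boxplus(\kappa b)\ge\kappa(a\boxplus b)$ and, by \eqref{eq:P}, $P_\lambda(\kappa a,\kappa b)\le P_{\kappa\lambda}(a,b)$.
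\end{proof}

\begin{lemma}[Gain of a Swap]\label{lem:swap}
For every $V$, we have $V^{01}\lhd V^{10}$.
\end{lemma}

\begin{proof}
Degradation is given by Proposition \ref{prop:order}. Let $X$ be the input, and let $n_1,\dots,n_4$ be the noise bits of the four copies of $V$. With sums modulo $2$, put
\[
\pi=n_1+n_2+n_3+n_4,\qquad f_1=n_1+n_2,\qquad f_2=n_1+n_3,\qquad f_3=n_2+n_3=f_1+f_2 .
\]
Besides the crossover probabilities, $V^{01}$ reveals $(\pi,X+f_2)$ and $V^{10}$ reveals $(\pi,f_1,X+f_2)$. The copies are exchangeable, so we may replace $(f_1,f_2)$ by any $(f_i,f_j)$ with $i\ne j$, and average over these choices.

Condition on the crossover probabilities and on $\pi$. Let $p_0\ge p_1\ge p_2\ge p_3$ be the probabilities of the four values of $(f_1,f_2)$. The bits $f_1,f_2,f_3$ correspond to the three ways of dividing these values into two pairs.

Write $\lambda=4\alpha\beta$ with $\alpha\le\beta=1-\alpha$, and let $H(x,y)=xy/(\alpha x+\beta y)$. A BSC with crossover probability $y/(x+y)$ that is used with probability $x+y$ contributes $H(x,y)+H(y,x)$ to $E_\lambda$. With $p_S=\sum_{i\in S}p_i$, we get
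\[
3E_\lambda(V^{01})=\EE\sum_{|S|=2}H(p_S,1-p_S),\qquad 3E_\lambda(V^{10})=\EE\sum_{i\ne j}H(p_i,p_j).
\]
For $m=\alpha x+\beta y$ and $m'=\alpha x'+\beta y'$, we have the identity
\[
H(x+x',y+y')-H(x,y)-H(x',y')=\frac{\alpha\beta(xy'-x'y)^2}{mm'(m+m')} .
\]
Sum it over the six sets $S$ and the two matchings of $S$ with its complement. Each ordered pair $(i,j)$ occurs twice, so the sum has expectation $6(E_\lambda(V^{01})-E_\lambda(V^{10}))$. All twelve terms are nonnegative. Let $G$ be the one with $(x,y,x',y')=(p_0,p_3,p_2,p_1)$.

Take any of the three divisions into pairs, with masses $x\ge y$, and put $\eta=\alpha x+\beta y\le1/2$. The corresponding BSC has $\rho=(x-y)^2/(4xy)$, and
\[
g:=\frac{\lambda\rho}{(1+\lambda\rho)^2}=\frac{\alpha\beta\,xy(x-y)^2}{\eta^2(1-\eta)^2}\le\frac{4\alpha\beta\,xy(x-y)^2}{\eta^2}.
\]
We have $x\ge p_0$ and $p_3\le y\le2p_1$. Hence the factors of $G$ satisfy
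\[
p_0p_1-p_2p_3\ge p_1(p_0-p_3)\ge\tfrac12p_1(x-y),\qquad m\le\eta,\qquad m'\le p_1,\qquad m+m'\le\alpha+2\beta p_1 .
\]
Therefore
\[
G\ge\frac{\alpha\beta(x-y)^2}{8\eta}\cdot\frac{2p_1}{\alpha+2\beta p_1}
\ge\frac{\alpha\beta(x-y)^2}{8\eta}\cdot\frac{y}{\alpha+\beta y}
\ge\frac{\alpha\beta\,xy(x-y)^2}{8\eta^2}\ge\frac g{32}.
\]
Averaging over the three divisions, we conclude that
\[
E_\lambda(V^{01})-E_\lambda(V^{10})\ge\frac1{192}\,\EE_{V^{01}}\frac{\lambda\rho}{(1+\lambda\rho)^2}\ge E_\lambda(V^{01})-E_{\kappa\lambda}(V^{01}).\qedhere
\]
\end{proof}

Scaling $\rho$ has little effect on a channel that is close to a BEC. For this reason we also follow the gap in $E$.

\begin{lemma}[Initial Gap]\label{lem:init}
There is $\delta>0$, depending only on a lower bound for $E(W)$, such that every $V=W^u$ satisfies
\[
\Delta:=E(V^{01})-E(V^{10})\ge\delta\,E(V^{01})\,T(V^{01}).
\]
\end{lemma}

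\begin{proof}
Let $a,b,c,d$ be independent copies of the variable $\rho$ of $V$. By \eqref{eq:P} and \eqref{eq:rec},
\[
E(V^{01})=\EE\frac1{1+(a\boxplus c)+(b\boxplus d)},\qquad E(V^{10})=\EE\frac1{1+(a+b)\boxplus(c+d)} .
\]
Subtracting the two fractions gives
\begin{equation}\label{eq:Delta}
\Delta=\EE\,\frac{ad(1+a+d)+bc(1+b+c)+(ad-bc)^2}{\bigl(1+(a\boxplus c)+(b\boxplus d)\bigr)(1+a+b)(1+a+c)(1+d+b)(1+d+c)} .
\end{equation}
The first factor of the denominator is at most $1+b+c$. Fix $0<\varepsilon_0\le\min(E(W),1/2050)$.

\emph{Case 1: $E(V)\ge\varepsilon_0$.} With $K=2/\varepsilon_0$, we have $\mathbb P(\rho\le K)\ge\varepsilon_0/2$. On the event $b,c\le K$, we have $(ad)^2\le(ad-bc)^2+2K^2ad$. So the numerator in \eqref{eq:Delta} is at least $ad(1+a)(1+d)/(1+2K^2)$. The denominator is at most $(1+2K)(1+K)^4(1+a)^2(1+d)^2$. Thus $\Delta\ge\delta' T(V)^2$ for some $\delta'=\delta'(\varepsilon_0)>0$. This suffices, since $T(V^{01})\le2T(V)^2$.

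\emph{Case 2: $E(V)<\varepsilon_0$.} Then $u$ contains a $1$, so $V=Q^{10^j}$ for some channel $Q$ and some $j\ge0$. We use this to show that $V$ is far from a BSC; a related observation is exploited in \cite{WLVG}. Precisely, we claim that
\begin{equation}\label{eq:Q}
\sqrt\lambda\,E_\lambda(V)\le2E(V)\qquad\text{for all }\lambda\in(0,1].
\end{equation}
Write $\lambda=\sech^2h$. The identity $\sqrt\lambda/(1+\lambda\rho)=\frac z2(\sech(h+\ell)+\sech(h-\ell))$ and Lemma \ref{lem:tilt}(a) give
\[
\sqrt\lambda\,E_\lambda(Q^1)=Z(Q^1)\int\sech(h+\ell)\,(\nu_Q*\nu_Q)(d\ell).
\]
Both $\sech$ and $\nu_Q*\nu_Q$ have nonnegative Fourier transforms, so the integral is largest at $h=0$. Hence $\sqrt\lambda E_\lambda(Q^1)\le E(Q^1)$. Since $\lambda(a\boxplus b)\ge(\lambda a)\boxplus(\lambda b)$, each step $0$ at most doubles $E_\lambda$. Therefore
\[
\sqrt\lambda\,E_\lambda(V)\le\min\bigl(1,2^jE(Q^1)\bigr)\le2\bigl(1-(1-E(Q^1))^{2^j}\bigr)=2E(V),
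\]
which is \eqref{eq:Q}.

Let $r$ be a median of $\rho$. Then $E(V)\ge1/(2+2r)$, so $r>1024$. Also $E_{1/r}(V)\ge1/4$, so \eqref{eq:Q} gives $E(V)\ge1/(8\sqrt r)$. Consequently,
\[
J:=\EE\Bigl[\frac1{1+b+c};\ b,c\le \frac r2\Bigr]\ge\Bigl(\EE\Bigl[\frac1{1+b};\ b\le \frac r2\Bigr]\Bigr)^2\ge\Bigl(E(V)-\frac2r\Bigr)^2\ge\frac1{256r},
\]
and $E(V^1)\le J+2/r\le513J$.

Now restrict \eqref{eq:Delta} to the event $a,d\ge r$ and $b,c\le r/2$. There the numerator is at least $\frac9{16}a^2d^2$, and the last four factors of the denominator have product at most $16a^2d^2$. Hence $\Delta\ge9J/1024$. It follows that $E(V^{01})\le\Delta+2E(V^1)\le C\Delta$.
\end{proof}

\begin{lemma}[Persistence of the Gap]\label{lem:pers}
Let $0<\delta\le1/4000$ and $A\lhd B$. If $E(A)-E(B)\ge\delta E(A)T(A)$, then $E(A^i)-E(B^i)\ge\delta E(A^i)T(A^i)$ for $i=0,1$.
\end{lemma}

\begin{proof}
Write $E=E(A)$, $T=T(A)$, and $\Delta=E(A)-E(B)$. For $i=0$, the new gap is
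\[
(T+\Delta)^2-T^2\ge2\delta ET^2\ge\delta(1-T^2)T^2 .
\]

For $i=1$, denote the new quantities by $E'$, $T'$, and $\Delta'$. Take two independent copies of $A$ and put
\[
\xi=\frac1{1+\rho_1+\rho_2},\qquad Y=\EE[\xi(1-\xi)],\qquad \varepsilon=201\delta\le\frac1{16}.
\]
Then $E'=\EE\xi$. The proof of Lemma \ref{lem:inv} shows that $E(B^1)\le\EE[1/(1+\kappa\rho_1+\kappa\rho_2)]$, so $\Delta'\ge(1-1/\kappa)Y=Y/201$. We may therefore assume that $Y\le\varepsilon E'T'\le2\varepsilon TE'$.

Note that $\xi=(1-t_1)(1-t_2)+\xi t_1t_2$ and $t_1\le1-\xi$. With $y=\EE_A[t(1-t)]$, these give $E'\le E^2+Y$ and $Y\ge yE$. Hence
\begin{equation}\label{eq:near}
E'\le\frac{E^2}{1-2\varepsilon T},\qquad y\le4\varepsilon TE .
\end{equation}

Next, $1-E_\lambda=\lambda\sum_{k\ge1}(1-\lambda)^{k-1}\EE t^k$, so degradation gives $E_\lambda(A)-E_\lambda(B)\ge\lambda\Delta$. Also, $\xi=\lambda/(1+\lambda\rho_1)$ with $\lambda=1-t_2$. Replacing one copy of $A$ at a time by $B$, we obtain
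\[
\Delta'\ge\Delta\bigl(\EE_A(1-t)^2+\EE_B(1-t)^2\bigr).
\]
Here $\EE_A(1-t)^2=E-y$ and $\EE_B(1-t)^2\ge\max(0,E-y-2\Delta)$. Use the first entry of the maximum if $\Delta\ge2\delta ET$, and the second otherwise. In both cases,
\[
\Delta'\ge2\delta ET\,(E-y-2\delta ET)\ge2\delta E^2T\,(1-6\varepsilon T).
\]
Together with \eqref{eq:near} and $T'\le T(2-T)$, this yields
\[
\frac{\Delta'}{E'T'}\ge\delta\,\frac{(1-6\varepsilon T)(1-2\varepsilon T)}{1-T/2}\ge\delta\,\frac{1-8\varepsilon T}{1-T/2}\ge\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strict}]
By Lemma \ref{lem:move} and Proposition \ref{prop:order}, we may assume that $y$ is obtained from $x$ by one elementary move. If $x=u0$ and $y=u1$, then $Z_y=Z_u^2\le Z_x^2$, and the claim holds with constant $1$.

Let $x=u01v$ and $y=u10v$, and put $A=W^x$ and $B=W^y$. By Lemmas \ref{lem:inv}--\ref{lem:pers} and induction on the length of $v$, we have $A\lhd B$ and $E(A)-E(B)\ge\delta E(A)T(A)$, where $\delta>0$ depends only on a lower bound for $E(W)$. By \eqref{eq:degr},
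\[
Z_x-Z_y\ge\frac\delta2\,E(A)T(A).
\]
Moreover, $(1+\rho)^{-1/2}=\frac1\pi\int_0^1(1+\lambda\rho)^{-1}(\lambda(1-\lambda))^{-1/2}d\lambda$. Hence $A\lhd B$ implies
\[
Z_y\le\EE_A(1+\kappa\rho)^{-1/2}=\EE_A\bigl[z\,(1+(\kappa-1)t)^{-1/2}\bigr].
\]
Since $1-(1+s)^{-1/2}\ge s/4$ on $[0,1]$ and $t\ge1-z$, we deduce that
\[
Z_x-Z_y\ge\frac1{800}\,\EE_A[z(1-z)]=\frac{Z_x-E(A)}{800}.
\]
Finally, $Z_x(1-Z_x)\le Z_xT(A)\le(Z_x-E(A))+E(A)T(A)$. The two lower bounds on $Z_x-Z_y$ thus give the claim with $c_W=(800+2/\delta)^{-1}$.
\end{proof}

\end{document}
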